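\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{How Far Is an FSLE Ridge\\ from an FTLE Ridge?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The continuation theorem of Karrasch and Haller links a ridge of the Finite-Size Lyapunov Exponent (FSLE) to a ridge of the Finite-Time Lyapunov Exponent (FTLE) when the separation time is $C^2$-close to a constant. We show that this hypothesis is neither necessary nor, in any uniform sense, sufficient. We prove a continuation theorem with explicit constants that admits steep ridges, works in both directions, and has an asymptotically optimal error. We then drop the smallness assumption altogether and obtain the optimal bound on the distance from an FSLE ridge to the associated attractor of the FTLE gradient flow. Incompressible examples show that a nonzero displacement can be ruled out for all flows only when the ridge has constant height.
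\end{abstract}

\noindent\textbf{The FSLE records when a given amount of stretching is reached, and the FTLE records how much stretching has occurred at a given time. The two fields often look alike, and their ridges are used interchangeably as markers of coherent structures. This paper determines how far apart these ridges can be. The answer involves three numbers: the steepness of the ridge, the variation of its height, and the spatial variation of the stretching rate.}

\section{Introduction}

Ridges of the FSLE \cite{Aurell} are widely taken to mark hyperbolic Lagrangian Coherent Structures (LCSs) \cite{dOvidio}, and suitably calibrated FSLE and FTLE plots are very similar \cite{Peikert}. Karrasch and Haller \cite{KH} put this comparison in mathematical terms. They defined ridges as normally attracting invariant manifolds of a gradient flow, and introduced the Infinitesimal-Size Lyapunov Exponent (ISLE). Their Theorem 2 states that an FSLE ridge is $\cO(\varepsilon,\delta)$ $C^1$-close to an FTLE ridge if the initial separation $\delta$ is small and the separation time is nondegenerate and $\varepsilon$-close to a constant in $C^2$ near the ridge.

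The survey \cite{Hadj} refers to this theorem for the link between the two fields. With a different notion of ridge, You, Wong and Leung \cite{YWL} gave conditions in the opposite direction, under which an FTLE ridge is an ISLE ridge for a suitable separation factor. They also described the separation time as a level surface of the running maximum of the stretching. We know of no earlier optimal bound on the distance between the two kinds of ridges.

The $C^2$ hypothesis of \cite{KH} restricts the second derivative \emph{across} the ridge, and so excludes steep ridges. It also makes the attraction of the ridge as weak as the perturbation that the ridge must survive. Proposition \ref{prop:counter} shows that the conclusion can then fail, however small $\varepsilon$ and $\delta$ are.

Theorem \ref{thm:cont} gives the desired continuation under an explicit inequality in which steepness helps. For closed steep ridges, a small $C^0$ variation of the height along the ridge is enough. One would like to remove even this restriction. Theorem \ref{thm:opt} shows that closeness is then lost, and Theorem \ref{thm:band} gives the optimal substitute, valid for any height variation. Along the way we find that the FSLE is the maximum of two smooth fields, so that each of its peaks comes with a twin.

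Our proof of Theorem \ref{thm:cont} uses invariant cones, as do the proofs of Fenichel's theorem \cite{Fenichel} in \cite{BB,CZ}. Passing to an invariant set when smooth persistence fails is an idea from \cite{Floer,CK}. Separatrices of the FTLE gradient flow are used as watershed ridges in \cite{CHS}.

\section{Notation and definitions}

Let $F^t$ be the flow map from time $0$ to time $t$ of $\dot x=v(x,t)$, $x\in\R^n$, $n\ge2$. We take $v$ of class $C^4$, one derivative more than in \cite{KH}. Let $\lambda(x,t)$ be the largest eigenvalue of $C=(DF^t)^{\top}DF^t$. The FTLE is
\[
\Lambda^t(x)=g(x,t)/t,\qquad g=\tfrac12\log\lambda .
\]
Fix $r>1$. Let $\tau(x;\delta)$ be the first time at which $|F^t(y)-F^t(x)|=r\delta$ for some $y$ with $|y-x|=\delta$. Let $\tau_0(x)$ be the first time at which $\lambda(x,t)=r^2$. The FSLE and the ISLE are $\sigma=\log r/\tau$ and $\sigma_0=\log r/\tau_0$.

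We work on a compact region $U$, with an integration time $T>0$, under the following nondegeneracy hypothesis.
\begin{quote}
(H) For $x\in U$ the time $\tau_0(x)$ is finite. For $t$ in the closed interval between $\tau_0(x)$ and $T$, the eigenvalue $\lambda(x,t)$ is simple and $\partial_t\lambda(x,t)>0$.
\end{quote}
Then $\tau_0$ is $C^3$, and
\begin{equation}\label{eq:factor}
g(x,T)-\log r=a(x)\bigl(T-\tau_0(x)\bigr),\qquad
a=\int_0^1\partial_tg\bigl(x,\tau_0+s(T-\tau_0)\bigr)\,ds>0 .
\end{equation}
Thus $a$ is the mean stretching rate between the two times. Differentiation gives
\begin{equation}\label{eq:grad}
\nabla\Lambda^T=\frac aT\bigl(-\nabla\tau_0+(T-\tau_0)\,b\bigr),\qquad b=\nabla\log a .
\end{equation}

\begin{defn}[\cite{KH}]\label{def:ridge}
A \emph{ridge} of $f$ is a compact $C^1$ hypersurface $\cM$ such that $\cM$ and its boundary $\partial\cM$, which may be empty, are normally attracting invariant manifolds of $\dot x=\nabla f$.
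\end{defn}

Normal attraction means that the linearized flow contracts the normal directions at a uniform exponential rate that exceeds every tangential contraction rate. It is unaffected when the vector field is multiplied by a positive $C^1$ function. In particular, $\log r/h$ and $-h$ have the same ridges.

We use two known facts.
\begin{itemize}
\item A ridge persists as a $C^1$-close ridge under $C^1$-small perturbations of $\nabla f$ (\cite{Fenichel}, \cite[Prop.~2]{KH}).
\item An invariant $C^1$ arc in the plane is a ridge if its endpoints are nondegenerate maxima and, at each of its critical points, the smaller eigenvalue of $\nabla^2f$ is simple and negative with eigenvector normal to the arc \cite[Prop.~3]{KH}.
\end{itemize}

\section{The two branches of the FSLE}

Let $\xi(x)$ be a unit eigenvector of $C$ for $\lambda(x,\tau_0(x))$. Whenever $\delta>0$, we assume that $\xi$ can be chosen continuously on $U$.

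\begin{prop}[Branches of the FSLE]\label{prop:branch}
Assume (H). There is a $C^3$ function $\tau^*(x,\delta)$, defined for $x\in U$ and small $|\delta|$, such that
\[
\tau(\cdot\,;\delta)=\min(\tau_+,\tau_-),\quad \tau_\pm=\tau^*(\cdot,\pm\delta),\quad
\tau^*|_{\delta=0}=\tau_0,\quad \partial_\delta\tau^*|_{\delta=0}=\tfrac12\langle\xi,\nabla\tau_0\rangle .
\]
In particular, $\|\tau_\pm-\tau_0\|_{C^2}=\cO(\delta)$. Moreover, for small $\delta>0$:
\begin{enumerate}
\item Within $\cO(\delta^2)$ of each regular zero of $\langle\xi,\nabla\tau_0\rangle$ passes a hypersurface on which the FSLE is not differentiable.
\item Each nondegenerate local maximum $c$ of $\sigma_0$ gives two local maxima of the FSLE, at $c\pm\frac\delta2\xi(c)+\cO(\delta^2)$.
\end{enumerate}
\end{prop}
\begin{proof}See Appendix \ref{app:branch}.\end{proof}

Part (i) is an exception to the $C^2$ smoothness asserted in \cite[Thm.~1(ii)]{KH}. A connected FSLE ridge that avoids the crease $\{\tau_+=\tau_-\}$ is a ridge of one of the two branches. From now on, $h$ denotes any one of $\tau_+,\tau_-,\tau_0$, and an \emph{FSLE ridge} is a ridge of $\log r/h$.

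\section{When does an FSLE ridge continue into an FTLE ridge?}

Put $u=h-\tau_0$. Choose positive constants $A,L,K,\beta$ such that, on $U$,
\begin{gather}
\|\nabla^2h\|\le A,\quad \|D^3h\|\le L,\quad |b|\le K,\quad\|Db\|\le K^2,\quad KA\le L,\label{eq:bounds}\\
|\nabla u|+K|u|\le\beta,\qquad \|\nabla^2u\|+K|\nabla u|+K^2|u|\le L\beta/A.\label{eq:beta}
\end{gather}
By Proposition \ref{prop:branch} we may take $\beta=\cO(\delta)$. For the ISLE, $\beta$ is arbitrarily small. Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $\nabla^2h$.

\begin{thm}[Continuation with explicit constants]\label{thm:cont}
Assume (H), and let $\cM$ be a ridge of $\log r/h$. Write $\Sigma_1=\cM$ and $\Sigma_2=\partial\cM$, and omit $k=2$ if $\partial\cM=\emptyset$. Suppose that there are $\kappa_k>0$ with
\[
\mu_k\ge\kappa_k,\qquad|\mu_j|\le\kappa_k/2\quad(j>k)\qquad\text{on }\Sigma_k .
\]
Define
\[
\eta=\max_{\cM}|T-h|,\quad S_k=\max_{\Sigma_k}|\nabla h|,\quad
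d_k=\frac{K\eta+\beta}{\kappa_k},\quad
\theta=\max_k\frac{L(S_k+K\eta+\beta)}{\kappa_k^2}.
\]
If $\theta\le10^{-3}$ and $U$ contains the $40\theta\kappa_1/L$-neighborhood of $\cM$, then $\Lambda^T$ has a ridge $\bar\cM$ with the following properties.
\begin{enumerate}
\item Let $N_k$ be the closed $(1+40\theta)d_k$-neighborhood of $\Sigma_k$. Then $\bar\cM\subset N_1\cup N_2$ and $\partial\bar\cM\subset N_2$.
\item The Hausdorff distance between $\cM$ and $\bar\cM$ is at most $6d$, where $d=\max_kd_k$.
\item At points of $\cM$ and $\bar\cM$ at most $6d$ apart, the tangent planes make an angle of at most $400\theta$.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix \ref{app:cont}.\end{proof}

\begin{rem}
Along a trajectory of $-\nabla h$ in $\cM$, the quantity $|\nabla h|$ changes at a relative rate at most $A$, and $\int_{\R}|\nabla h|^2dt\le2\eta$. Hence $S_1^2\le2A\eta$. For a closed ridge it therefore suffices that
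\[
L\bigl(\sqrt{2A\eta}+K\eta+\beta\bigr)\le10^{-3}\kappa_1^2 .
\]
Only the $C^0$ variation of $h$ on $\cM$ has to be small here, and only in relation to the steepness. For an arc in the plane, $S_2=0$.
\end{rem}

\begin{rem}[The converse]
Equation \eqref{eq:grad} can be rewritten as
\[
-a\nabla\tau_0=\nabla g(\cdot,T)-\bigl(g(\cdot,T)-\log r\bigr)b .
\]
This is the same relation with $(h,T,b)$ replaced by $(-g(\cdot,T),-\log r,-b)$. The proof uses only the form of this relation and the bounds on its terms. It therefore also continues FTLE ridges into ISLE ridges and, with an $\cO(\delta)$ error term, into ridges of both branches.
\end{rem}

\section{Ridges with large variations in height}

We now make no smallness assumption. Let $U=\{\dist(\cdot,\cM)\le\text{const}\}$. We call $\cM$ \emph{$\kappa$-steep} if
\begin{equation}\label{eq:steep}
\langle\nabla h(x),x-y\rangle\ge\kappa|x-y|^2
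\end{equation}
whenever $x\in U$ and $y$ is a point of $\cM$ nearest to $x$.

\begin{thm}[Continuation for arbitrary height variation]\label{thm:band}
Assume (H). Let $\cM$ be a connected $\kappa$-steep ridge of $\log r/h$, and let $|b|\le K$ and $|\nabla u|+K|u|\le\beta$ on $U$, where $\beta=0$ is allowed. Suppose that $T<\min_{\partial U}\tau_0$, that $\eta:=T-\min_\cM h\ge0$, and that $B=\{x\in U:\tau_0(x)\le T\}$ is nonempty.

Then $B$ is forward invariant under $\dot x=\nabla\Lambda^T$. Its attractor $\cR$, the union of all complete trajectories in $B$, has the following properties.
\begin{enumerate}
\item Every point of $\cR$ lies within distance
\begin{equation}\label{eq:dstar}
d_*=\frac1K\left(\sqrt{1+\frac{2K(K\eta+\beta)}{\kappa}}-1\right)
\end{equation}
of $\cM$. For $\beta=0$ we have $d_*\le\min\bigl(K\eta/\kappa,\sqrt{2\eta/\kappa}\bigr)$.
\item If $\partial\cM=\emptyset$ and $T\ge\max_\cM\tau_0$, then $\cR$ separates any two points outside $U$ that $\cM$ separates.
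\item Let $h=\tau_0$ and $T=\max_\cM\tau_0=\tau_0(x_*)$, where $x_*\in\cM$ and $\nabla^2\tau_0(x_*)$ is invertible. Then $x_*$ is a saddle of $\Lambda^T$. Its unstable manifold $W$ is a hypersurface that lies in $\cR$ and is tangent to $\cM$ at $x_*$.
\item In case (iii), let $n=2$ and let $\cM$ be an arc. Suppose that each half of $W$ ends at a nondegenerate maximum of $\Lambda^T$ with distinct Hessian eigenvalues, and arrives along the weaker eigendirection. Then the closure of $W$ is an FTLE ridge in the sense of Definition \ref{def:ridge}.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix \ref{app:band}.\end{proof}

\begin{rem}
The conditions in (iv) describe how separatrices end for a generic function in the plane. Under them, a steep ISLE arc of any height variation is accompanied by a genuine FTLE ridge. The two ridges touch at the lowest point of the arc, and this point also selects the integration time. In general, we do not claim that $\cR$ is a smooth manifold.
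\end{rem}

\section{Optimality}

\begin{thm}[The bounds cannot be improved]\label{thm:opt}
Let $n\ge2$.
\begin{enumerate}
\item Let $\kappa,\eta,K>0$. There are smooth incompressible flows satisfying the hypotheses of Theorem \ref{thm:band}, with $h=\tau_0$, $T=\max_\cM\tau_0$ and constants arbitrarily close to $\kappa,\eta,K$, in which $\cR$ contains a point at a distance from $\cM$ arbitrarily close to $d_*$. Likewise, the factor $1+40\theta$ in Theorem \ref{thm:cont} cannot be replaced by a constant less than $1$, even for small $\theta$.
\item Let $h$ be any smooth positive function on a compact neighborhood $U$ of a connected ridge $\cM$ of $1/h$.

If $h\equiv T$ on $\cM$, then $\cM$ is a ridge of $\Lambda^T$ in every flow that satisfies (H) and has $\tau_0=h$.

Otherwise there is $c>0$ with the following property. For every $T_{\max}>\max_Uh$ there are smooth incompressible flows with $\tau_0$ arbitrarily $C^\infty$-close to $h$ on $U$, in which no $\Lambda^T$ with $0<T\le T_{\max}$ has a ridge within Hausdorff distance $c$ of $\cM$.
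\end{enumerate}
\end{thm}
\begin{proof}See Appendix \ref{app:opt}.\end{proof}

The same construction shows that $C^2$-closeness to a constant cannot take the place of a condition on the steepness.

\begin{prop}[Failure of the $C^2$ criterion]\label{prop:counter}
Let $\cM_0=\{0\}\times[-\pi,\pi]$. There are smooth incompressible planar velocity fields $v_\eta$, $0\le t\le3$, that converge smoothly as $\eta\to0$ and have the following properties.
\begin{enumerate}
\item On a fixed neighborhood of $\cM_0$, the eigenvalue $\lambda$ is simple, $\partial_t\lambda(x,\tau_0(x))$ is bounded below by a positive constant, and $\|\tau_0-2\|_{C^2}=\cO(\eta)$.
\item For each small $\delta>0$ and all sufficiently small $\eta>0$, the FSLE $\sigma$ has a ridge near which it is smooth. This ridge tends to $\cM_0$ in $C^1$ as $\delta,\eta\to0$.
\item For small $\eta>0$, no $\Lambda^T$ with $0<T\le3$ has a ridge within Hausdorff distance $1/10$ of $\cM_0$.
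\end{enumerate}
\end{prop}
\begin{proof}See Appendix \ref{app:opt}.\end{proof}

\begin{rem}
The threshold for $\varepsilon$ and $\delta$ in \cite[Thm.~2]{KH} thus cannot be chosen in terms of bounds on the velocity field, on $\partial_t\lambda$ and on the shape of the ridge. The perturbation argument given there applies when $(T-\tau_0)b+\nabla u$ is $C^1$-smaller than the persistence threshold of the particular ridge. In Proposition \ref{prop:counter}, both quantities are of order $\eta$.
\end{rem}

\section{Consequences for hyperbolic LCSs}

The variational theory of hyperbolic LCSs \cite{Haller,FH} involves the pointwise conditions $\langle\xi,\nabla\lambda\rangle=0$ and $\langle\xi,\nabla^2\lambda\,\xi\rangle<0$. At a point $x$ with $\tau_0(x)=T$, formula \eqref{eq:factor} gives
\begin{equation}\label{eq:jets}
\nabla g=-a\nabla\tau_0,\qquad
\nabla^2g=-a\nabla^2\tau_0-\nabla a\otimes\nabla\tau_0-\nabla\tau_0\otimes\nabla a .
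\end{equation}
So these two conditions hold at $x$, for the integration time $\tau_0(x)$, exactly when they hold with $\sigma_0$ in place of $\lambda$. This equivalence needs no assumption on the height.

By Proposition \ref{prop:branch}, the regular part of the set $\langle\xi,\nabla\lambda\rangle=0$ is marked to order $\delta^2$ by the \emph{crease} of the FSLE, whereas the FSLE peaks are displaced by $\delta/2$. The remaining LCS conditions, such as the orthogonality of the surface to $\xi$, must still be checked separately.

\section{Conclusions}

The FTLE gradient differs from a positive multiple of the ISLE gradient by a single term, the product of the height defect $T-\tau_0$ and the logarithmic gradient of the stretching rate. When this term and the slope of the ridge are small in relation to its steepness, the ridge continues smoothly and moves by at most about $K\eta/\kappa$. For larger height variations, an attracting set of the FTLE gradient flow remains within the optimal distance \eqref{eq:dstar}. For the ISLE this distance never exceeds $\sqrt{2\eta/\kappa}$.

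We have not optimized the threshold $10^{-3}$. For arbitrary height variation we obtain a ridge in the full sense of Definition \ref{def:ridge} only in the plane, under the conditions of Theorem \ref{thm:band}(iv).

\appendix

\section{Proof of Proposition \ref{prop:branch}}\label{app:branch}

For a unit vector $e$ and $\delta$ of either sign, put
\[
Q(x,t,e,\delta)=\Bigl|\int_0^1DF^t(x+s\delta e)e\,ds\Bigr|^2 .
\]
This function is $C^3$. It equals $|F^t(x+\delta e)-F^t(x)|^2/\delta^2$ for $\delta\ne0$, and $\langle e,Ce\rangle$ for $\delta=0$. Also, $Q(x,t,-e,\delta)=Q(x,t,e,-\delta)$.

For $\delta=0$ and $t$ near $\tau_0(x)$, the maximum over $e$ is attained only at the two dominant unit eigenvectors, and it is nondegenerate. Continue the maximum near $+\xi$ in $\delta$, and call its value $q(x,t,\delta)$. The maximizer is $C^2$, and the first derivatives of $q$ are those of $Q$ at the maximizer. Hence $q$ is $C^3$, and
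\[
\max_eQ=\max_\pm q(x,t,\pm\delta),\qquad q|_{\delta=0}=\lambda .
\]
At $t=\tau_0(x)$ we have
\[
\partial_\delta q|_{\delta=0}=\langle DF^t\xi,D^2F^t[\xi,\xi]\rangle=\tfrac12\langle\xi,\nabla\lambda\rangle .
\]
Since $\partial_t\lambda>0$, the equation $q=r^2$ has a $C^3$ solution $t=\tau^*(x,\delta)$ near $\tau_0$. The formula for $\partial_\delta\tau^*$ follows from $\nabla\lambda=-\partial_t\lambda\,\nabla\tau_0$. Before any fixed neighborhood of the time $\tau_0(x)$, the function $\lambda$ stays uniformly below $r^2$. So there is no earlier crossing for small $\delta$, and $\tau=\min(\tau_+,\tau_-)$.

The difference $\tau_+-\tau_-$ is odd in $\delta$. It therefore equals $\delta\langle\xi,\nabla\tau_0\rangle$ up to $\cO(\delta^3)$ in $C^0$ and $\cO(\delta^2)$ in $C^1$. Near a regular zero of $\langle\xi,\nabla\tau_0\rangle$ it has a regular zero set, which proves (i).

At $c$ we have $\nabla\langle\xi,\nabla\tau_0\rangle=H\xi$, with $H=\nabla^2\tau_0(c)$ positive definite. So $\tau_\pm$ has a local minimum at $c\mp\delta\xi/2+\cO(\delta^2)$. At that point $\tau_\pm-\tau_\mp=-\frac12\delta^2\langle\xi,H\xi\rangle+\cO(\delta^3)<0$. This proves (ii).

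\section{Proof of Theorem \ref{thm:cont}}\label{app:cont}

By \eqref{eq:grad}, $\nabla\Lambda^T$ is a positive multiple of
\begin{equation}\label{eq:Y}
Y=-\nabla h+P,\qquad P=(T-h)b+(\nabla u+ub).
\end{equation}
Let $\phi_t$ be the flow of $Y$. We show that $\phi_t(\cM)$ converges to the required ridge. Put
\[
H=\nabla^2h,\qquad V_k=\theta\kappa_k^2/L,\qquad\rho_k=20\theta\kappa_k/L,\qquad w_k=(1+40\theta)d_k .
\]
We drop the index $k$ in statements that hold for both of its values. Note that $S+\kappa d\le V$, $Ld\le\theta\kappa$ and $\kappa\le A$. If $\partial\cM\neq\emptyset$, then $\kappa_2\le\kappa_1/2$, so $w_1\le w_2$ and $V_2\le V_1$.

\subsection{Size of the perturbation}

Within $2\rho$ of $\Sigma$ we have $|\nabla h|\le S+2A\rho$ and $|T-h|\le\eta+2S\rho+2A\rho^2$. Using $K\le L/A\le L/\kappa$, \eqref{eq:bounds} and \eqref{eq:beta}, we get
\begin{equation}\label{eq:DP}
\|DP\|\le\frac LA(S+K\eta+\beta)+2KA\rho+2K\rho(KS+KA\rho)\le42\theta\kappa .
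\end{equation}
At a distance $w\le2d$ from $\Sigma$,
\begin{equation}\label{eq:P}
|P|\le K(\eta+Sw+Aw^2/2)+\beta\le\kappa d+2\theta\kappa w .
\end{equation}

\subsection{Cones}

Call a trajectory \emph{admissible} (for the index $k$) while it stays within $2\theta\kappa/L$ of $\Sigma$ and has speed at most $5V$. Along it, $\mu_k\ge0.99\kappa$, $\mu_{k+1}\le0.51\kappa$ and $\mu_k-\mu_{k+1}\ge0.49\kappa$.

Let $\Pi(x)$ be the orthogonal projection onto the eigenvectors of $H(x)$ for $\mu_1,\dots,\mu_k$. Differentiating $\Pi H=H\Pi$ and using the spectral gap gives $\|D\Pi\|\le L/(0.49\kappa)$. Hence $\|\dot\Pi\|\le11\theta\kappa$ along an admissible trajectory.

For a vector $\zeta$ based at $x$, set
\[
p=|\Pi\zeta|,\qquad q=|(I-\Pi)\zeta|,\qquad\alpha=\arctan(p/q)\in[0,\pi/2].
\]
Call $\zeta$ \emph{vertical} if $\alpha\ge\pi/4$. A \emph{short chord} of a set is a difference $x'-x$ of two distinct points of the set with $|x'-x|\le\rho$, based at $x$.

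Let $\zeta(t)$ be a solution of the variational equation along an admissible trajectory, or a short chord between two admissible trajectories. By \eqref{eq:DP},
\[
\dot\zeta=(-H(x)+E)\zeta,\qquad\|E\|\le L\rho/2+42\theta\kappa=52\theta\kappa .
\]
With $\omega=63\theta\kappa\ge\|E\|+\|\dot\Pi\|$, this yields
\begin{equation}\label{eq:cone}
\dot p\le-0.99\kappa p+\omega|\zeta|,\qquad
\dot q\ge-0.51\kappa q-\omega|\zeta|,\qquad
\dot\alpha\le-0.245\kappa\sin2\alpha+\omega .
\end{equation}
In the last inequality we used that $E$ turns $\zeta$, and $\dot\Pi$ turns the splitting, at rates at most $\|E\|$ and $\|\dot\Pi\|$. (If $k=n=2$, every vector is vertical and only the first inequality is needed.) Put $\alpha_0=150\theta$. Then $\dot\alpha\le-9\theta\kappa$ for $\alpha\in[\alpha_0,\pi/4]$. We obtain the following.
\begin{itemize}
\item[(a)] The condition $\alpha\le\alpha_0$ is preserved in forward time. A solution of the variational equation with $\alpha>\alpha_0$ becomes vertical in backward time.
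\item[(b)] A vertical vector stays vertical in backward time, and $\dot p\le-0.9\kappa p$ for it. While $\alpha\le\pi/4$, we have $\dot q\ge-0.6\kappa q$.
\item[(c)] No vertical chord between admissible trajectories has length $\rho$. Indeed, such a chord would give $10V\ge|\dot\zeta|\ge(0.99/\sqrt2-0.052)\kappa\rho>12V$.
\end{itemize}
By (b) and (c), a short vertical chord remains short and vertical in backward time, while $p$ grows exponentially. Therefore:
\begin{itemize}
\item[(d)] An invariant set that consists of admissible trajectories has no short vertical chords.
\end{itemize}

All of this also holds for the flow of $-\nabla h$, which is the case $P=0$. So $\Sigma$ has no short vertical chords, and by (a) its tangent vectors have $\alpha\le\alpha_0$.

\subsection{Trapping}

Let $x$ be at distance $w=w_k$ from $\Sigma$, with a nearest point $y\notin\partial\Sigma$. The unit vector $e=(x-y)/w$ is normal to $\Sigma$. So $\langle e,\nabla h(y)\rangle=0$, and $e$ is within angle $\alpha_0$ of the range of $\Pi(y)$. Hence
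\[
\langle e,H(y)e\rangle\ge\kappa(1-\tfrac32\alpha_0^2)\ge(1-34\theta)\kappa .
\]
By \eqref{eq:P},
\[
\langle e,Y(x)\rangle\le-(1-34\theta)\kappa w+\tfrac12Lw^2+\kappa d+2\theta\kappa w\le\kappa\bigl(d-(1-37\theta)w\bigr)<0 .
\]
Thus $N_2$ is forward invariant. So is $N_1\cup N_2$, because a point of $N_1\setminus N_2$ has no nearest point of $\cM$ on $\partial\cM$.

Next let $x\in N_k$, and let $y\in\Sigma$ satisfy $|x-y|\le w$. Then
\[
|(I-\Pi(y))Y(x)|\le S+\tfrac12\kappa w+\tfrac12Lw^2+|P|\le\tfrac52V .
\]
If $|Y(x)|\ge5V$, it follows that
\[
\langle Y,DY\,Y\rangle\le\bigl(-\tfrac34\kappa+\tfrac18\kappa+Lw+42\theta\kappa\bigr)|Y|^2<0,
\]
so the speed is decreasing. On $\Sigma$ we have $|Y|\le V$. Since $V_2\le V_1$ and $w_2\le2\theta\kappa_1/L$, every forward trajectory from $\Sigma_k$ is admissible for the index $k$.

It follows that $\phi_t(\Sigma)$ has no short vertical chords for $t\ge0$, since such a chord would pull back to one of $\Sigma$. By (a), its tangent vectors have $\alpha\le\alpha_0$. By (d), the $\omega$-limit set $\Omega_k$ of $\Sigma_k$ has no short vertical chords either.

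\subsection{Convergence}

Fix a scale, independent of $t$ and much smaller than the $\rho_k$, on which the projections $\Pi_k$ are nearly constant. On this scale, around a point $y$, a set without short vertical chords is the graph of a $2$-Lipschitz map over a subset of $\ker\Pi_k(y)$.

For $\phi_t(\Sigma_k)$ this subset is relatively closed by compactness. Away from the boundary it is also open, by invariance of domain. So near each of its points, $\phi_t(\partial\cM)$ is a graph over a full disc of fixed size. The same holds for $\phi_t(\cM)$ over every such disc, or smaller one, above which it has no boundary points.

Let $y\in\phi_t(\partial\cM)$. Since $\ker\Pi_2\subset\ker\Pi_1$, the projection of $\phi_t(\partial\cM)$ is a Lipschitz graph that divides a box of fixed size in $\ker\Pi_1(y)$ into two connected sides. By the same open and closed argument, each side is covered by $\phi_t(\cM)$ either entirely or not at all. Exactly one side is covered, because $y$ is a boundary point.

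By the Arzel\`a--Ascoli theorem, every Hausdorff limit of the pairs $(\phi_t(\cM),\phi_t(\partial\cM))$ as $t\to\infty$ has the same local description. It is thus a Lipschitz hypersurface in $\Omega_1$ together with its boundary, which lies in $\Omega_2$.

Consider two limit pairs that are sufficiently close. Their boundaries are locally graphs over the same discs, and hence coincide, because $\Omega_2$ has no short vertical chords. The two hypersurfaces are then locally graphs over the same discs or the same sides. They coincide because $\Omega_1$ has no short vertical chords.

The set of limit pairs is therefore discrete. It is also connected, being the limit set of a continuous curve in a compact metric space. So it consists of a single pair $(\bar\Sigma_1,\bar\Sigma_2)=(\bar\cM,\partial\bar\cM)$. Both sets are invariant under $\phi_t$, and (i) holds.

\subsection{Smoothness and normal attraction}

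For $x\in\bar\Sigma$, let $\mathcal E(x)$ be the set of vectors at $x$ whose backward images all have $\alpha\le\pi/4$. By (a) it contains an $(n-k)$-plane, namely any limit of $D\phi_t\ker\Pi(\phi_{-t}x)$ as $t\to\infty$.

It contains nothing else. Otherwise some nonzero vertical vector would be a difference of two elements of $\mathcal E(x)$. By (b), this vector would grow in backward time at least like $e^{0.9\kappa t}$, while the two elements grow at most like $e^{0.6\kappa t}$. Hence $\mathcal E$ is a plane field. Its graph is closed, so it is continuous, and by (a) its vectors have $\alpha\le\alpha_0$.

Take chords of $\bar\Sigma$ whose endpoints tend to $x$. Their images under any fixed $\phi_{-t}$ are eventually short, and hence not vertical. So all their limiting directions lie in $\mathcal E(x)$. The local Lipschitz graphs are therefore $C^1$ in the sense of Whitney, up to the boundary, with tangent planes $\mathcal E$. Thus $\bar\cM$ is a $C^1$ manifold with boundary.

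Vertical vectors are uniformly transverse to $\mathcal E$. By (b), the normal directions of $\bar\Sigma$ contract at a rate of at least $0.9\kappa$, and the tangential ones at a rate of at most $0.6\kappa$. So $\bar\cM$ is a ridge of $\Lambda^T$.

\subsection{Closeness}

First suppose that $\Sigma$ has no boundary, and let $x\in\Sigma$. We claim that $\dist(x,\phi_t(\Sigma))<2w$ for all $t\ge0$. Otherwise this distance equals $2w$ at some time, with a nearest point $z$. The vector $x-z$ is normal to $\phi_t(\Sigma)$, so it has $\alpha\ge\pi/2-\alpha_0$ at $z$.

Choose $y\in\Sigma$ with $|y-z|\le w$. The chord $x-y$ is short, and makes an angle of at most $\pi/6$ with $x-z$. Moving the base point from $z$ to $y$ changes $\alpha$ by at most $3\theta$. So the chord has $\alpha\ge\pi/3-153\theta>\pi/4$, which is impossible.

If $\partial\cM\ne\emptyset$, the claim holds for $\partial\cM$ with $w=w_2$. The same argument, with $w=w_2$, applies to any $x\in\cM$ with $\dist(x,\partial\cM)>3w_2$, because then $z\notin\phi_t(\partial\cM)$. The other points of $\cM$ are within $5w_2$ of $\phi_t(\partial\cM)$. As $5w_k\le6d_k$, this proves (ii).

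Finally, the tangent planes of both ridges are within angle $\alpha_0$ of $\ker\Pi_1$. Over a distance $6\max_kd_k\le6\theta\kappa_1/L$, the plane $\ker\Pi_1$ turns by at most $13\theta$. This proves (iii).

\section{Proof of Theorem \ref{thm:band}}\label{app:band}

By \eqref{eq:factor}, $B=\{x\in U:g(x,T)\ge\log r\}$. This set does not meet $\partial U$, and $g(\cdot,T)$ is nondecreasing along the flow $\phi_t$ of the field $Y$ in \eqref{eq:Y}. So $B$ is forward invariant, and $\cR=\bigcap_{t\ge0}\phi_t(B)$ is compact and nonempty.

(i) Let $x\in B$ be at distance $d>0$ from $\cM$, with a nearest point $y$. Integrating \eqref{eq:steep} along the segment from $y$ to $x$ gives $h(x)\ge h(y)+\kappa d^2/2$. Hence
\[
0\le T-\tau_0(x)\le\eta-\kappa d^2/2+|u| .
\]
Since $Y=-\nabla h+(T-\tau_0)b+\nabla u$, the upper right derivative of $d$ along the flow is at most
\[
-\kappa d+K(\eta-\kappa d^2/2)+\beta .
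\]
This expression is decreasing in $d$ and vanishes at $d_*$. If $d>d_*$ at a point of $\cR$, then $d$ grows without bound in backward time, which is impossible.

(ii) Here $\cM\subset B$, so $\phi_t$ deforms $\cM$ inside $U$. The mod $2$ winding numbers of $\phi_t(\cM)$ about the two points do not change. Every path between the points therefore meets each of the nested compact sets $\phi_t(B)$, and hence meets $\cR$.

(iii) Since $\cM$ is invariant in both time directions, $x_*$ is a critical point of $\tau_0$. It does not lie on $\partial\cM$, because $\partial\cM$ is attracting within $\cM$. The Hessian of $\tau_0$ leaves $T_{x_*}\cM$ invariant. It is negative definite there, because $x_*$ is a nondegenerate maximum on $\cM$, and positive in the normal direction, by normal attraction.

By \eqref{eq:jets}, $\nabla\Lambda^T(x_*)=0$ and $\nabla^2\Lambda^T(x_*)=-(a/T)\nabla^2\tau_0(x_*)$. The unstable manifold theorem gives a hypersurface $W$ tangent to $\cM$ at $x_*$. On $W\setminus\{x_*\}$ we have $g(\cdot,T)>\log r$. So $W$ consists of complete trajectories in $B$.

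(iv) Near $x_*$, the set $\{\tau_0<T\}$ consists of two sectors. Each contains one half of $W$ and one half of $\cM$. Suppose that the two halves of $W$ had the same endpoint. Then the two halves of $\cM$ would be joined by a path in $U$ on which $\tau_0\le T'$, for some $T'<T$.

Move this path by the flow of $-\nabla\tau_0$. By \eqref{eq:steep}, it eventually lies in any given neighborhood of $\cM\cap\{\tau_0\le T'\}$. This set is the union of two disjoint compact parts, one on each side of $x_*$, and the endpoints of the path stay in different parts. This is a contradiction.

So the closure of $W$ is a $C^1$ arc that joins two distinct maxima through one saddle. At all three critical points, the smaller Hessian eigenvalue is simple and negative, with eigenvector normal to the arc. By the planar criterion quoted after Definition \ref{def:ridge}, the arc is a ridge.

\section{Proof of Theorem \ref{thm:opt} and Proposition \ref{prop:counter}}\label{app:opt}

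\subsection{Flows with prescribed stretching}

Fix $t_1>0$. Let $s(t)$ be smooth and nondecreasing, with $s(0)=0$, $s(t)>0$ for $t>0$, and $s(t)=\log r$ for $t\ge t_1$.

\begin{lem}\label{lem:real}
For every smooth $G$ on $U\times[0,T_{\max}]$ there are smooth incompressible flows, depending on a small $\epsilon>0$, with
\[
g(x,t)=s(t)\bigl(1+\epsilon G_\epsilon(x,t)\bigr),\qquad G_\epsilon\to G\ \text{ in }C^\infty\text{ as }\epsilon\to0 .
\]
\end{lem}
\begin{proof}
By two integrations and a cutoff, choose $\psi(x,t)$, compactly supported in $x$, with $\partial_1\partial_2\psi=G$ on $U$. For frozen $t$, let $\Phi$ be the time-$\epsilon s$ map of the vector field $(\partial_2\psi,-\partial_1\psi,0,\dots,0)$. Set
\[
F^t=\operatorname{diag}(e^{s},e^{-s},1,\dots,1)\circ\Phi,\qquad s=s(t).
\]
These maps are volume-preserving diffeomorphisms with $F^0=\mathrm{id}$. They are the flow maps of $v=\partial_tF^t\circ(F^t)^{-1}$.

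Regard $s\in[0,\log r]$ as an independent variable. Since $C=I$ at $s=0$, the matrix $(C-I)/s$ is smooth. At $\epsilon=0$ its largest eigenvalue is simple for every $s$. Hence $g/s$ is smooth in $(x,t,s,\epsilon)$ for small $\epsilon$. At $\epsilon=0$ it equals $1$, and first-order perturbation of the eigenvalue gives $\partial_\epsilon(g/s)=\partial_1\partial_2\psi=G$.
\end{proof}

We apply the lemma to $G=e^{Kz(x)}(t-h(x))$, with $t_1<\min_Uh$. For small $\epsilon$ we then have $g<\log r$ for $t\le t_1$, and $\partial_tg>0$ for $t\ge t_1$. So (H) holds for $T\ge t_1$, and $\tau_0\to h$ and $b\to K\nabla z$ in $C^\infty$. For every $T\in(0,T_{\max}]$, the field $\nabla\Lambda^T$ is a positive multiple of $\nabla G_\epsilon(\cdot,T)$.

\subsection{Proof of Theorem \ref{thm:opt}}

(i) For a large radius $R$, take
\[
z=|x|-R,\qquad h=1+\frac\kappa2z^2+\frac\eta2\Bigl(1+\frac{x_1}{|x|}\Bigr),\qquad T=1+\eta .
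\]
Let $U=\{|z|\le w\}$, with $w>\sqrt{2\eta/\kappa}$. The sphere $z=0$ is a $\kappa$-steep ridge of $1/h$. On the negative $x_1$-axis,
\[
G(\cdot,T)=e^{Kz}(\eta-\kappa z^2/2).
\]
So $G(\cdot,T)$ has a nondegenerate positive maximum on this axis, at the point where $\kappa z=K(\eta-\kappa z^2/2)$ and $z>0$. This is $z=d_*$, with $\beta=0$.

For small $\epsilon$, the sphere persists as a $C^1$-close ISLE ridge. It is $(\kappa-o(1))$-steep, because its normal segments are nearly radial and $\tau_0\to h$ in $C^2$. The maximum persists as a critical point of the FTLE in $B$, and hence as a point of $\cR$. This proves the first claim.

Now fix $\kappa,K,R$, and let $\eta\to0$, with $\epsilon$ and $\beta$ tending to zero sufficiently fast. Then Theorem \ref{thm:cont} applies with $\theta\to0$. The maximum and the minimum of the FTLE on the closed invariant manifold $\bar\cM$ are critical points of the FTLE. Near the sphere there are only two critical points, one near each pole. So $\bar\cM$ contains the maximum found above. Since $d_*/(K\eta/\kappa)\to1$, the second claim follows.

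(ii) If $h\equiv T$ on $\cM$, then $\cM$ consists of critical points of $h$, and normal attraction forces $\partial\cM=\emptyset$. By \eqref{eq:jets}, $\cM$ consists of critical points of $\Lambda^T$, with Hessian a negative multiple of $\nabla^2h$. So it is a ridge of $\Lambda^T$.

Otherwise, choose interior points $y_1,y_2$ of $\cM$ with $\Delta=|h(y_1)-h(y_2)|>0$, and let $\nu_1,\nu_2$ be unit normals at these points. Take $c$ so small that the balls of radius $10c$ about the $y_i$ are disjoint and lie in $U$. We also require that, in the $i$th ball, $|h-h(y_i)|\le\Delta/4$ and $\cM$ is within $c$ of its tangent plane at $y_i$. Choose $z$ with $\nabla z=\nu_i$ on the $i$th ball. There,
\[
\nabla G=e^{Kz}\bigl(K(T-h)\nu_i-\nabla h\bigr).
\]
For every $T$ we have $|T-h|\ge\Delta/4$ throughout one of the two balls. Take $K$ large and then $\epsilon$ small, both independently of $T$. On that ball, $\nabla\Lambda^T$ is nonzero and within angle $1/10$ of $\nu_i$, or of $-\nu_i$.

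A trajectory that starts within $c$ of $y_i$ is then more than $2c$ away from $\cM$ after arclength $5c$. Hence no invariant set lies within Hausdorff distance $c$ of $\cM$.

\subsection{Proof of Proposition \ref{prop:counter}}

Use the construction of Lemma \ref{lem:real} with $t_1=1$, $U=[-1,1]\times[-4,4]$ and
\[
G=e^{x_1}(t-2-\eta h_0),\qquad h_0=x_1^2+\cos x_2 .
\]
Take $\psi=(t-2)\psi_1-\eta\psi_2$, with $\psi_1,\psi_2$ independent of $t$ and $\eta$. Then $g/s$ is a smooth function of $x$, $s$, $\epsilon(t-2)$ and $\epsilon\eta$. So, with all $x$-derivatives,
\begin{equation}\label{eq:quad}
g/s=1+\epsilon G+\cO\bigl(\epsilon^2(|t-2|+\eta)^2\bigr).
\end{equation}
We fix a small $\epsilon$, independently of $\eta$. Then $\tau_0=2+\eta h_0+\cO(\eta^2)$, and (i) follows.

(ii) For $\eta=0$ the map $F^2$ is linear, with largest singular value $r$ and $\xi=e_1$. So $\tau_\pm=2$ for all small $\delta$, and $\hat h_\pm=(\tau_\pm-2)/\eta$ extends smoothly to $\eta=0$. Expanding the equation $q=r^2$ of Appendix \ref{app:branch} to first order in $\eta$ gives
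\[
\int_0^1e^{x_1\pm y\delta}\bigl(\hat h_\pm(x)-h_0(x\pm y\delta e_1)\bigr)\,dy=0\qquad\text{at }\eta=0 .
\]
Hence, at $\eta=0$,
\[
\hat h_+=(x_1+m\delta)^2+\cos x_2+\text{const},\qquad\hat h_-(x)=\hat h_+(x-\delta e_1),
\]
where $m\in(0,1)$ is the mean of $y$ for the weight $e^{y\delta}$. By the planar criterion, the segment $\{-m\delta\}\times[-\pi,\pi]$ is a ridge of $-\hat h_+$. On it, $\hat h_--\hat h_+=\delta^2>0$. For small $\eta>0$ the ridge persists and $\tau=\tau_+$ near it. This proves (ii).

(iii) Put $\gamma=(T-2)/\eta$. By \eqref{eq:quad}, $\nabla\Lambda^T$ is a positive multiple of
\[
\bigl(\gamma-\cos x_2-x_1^2-2x_1,\ \sin x_2\bigr)+\cO\bigl(\epsilon(1+|\gamma|)\bigr).
\]
Choose $y_0\in\{0,\pi\}$ with $|\gamma-\cos y_0|\ge1$, and consider the box $|x_1|\le0.2$, $|x_2-y_0|\le0.4$. On this box, the first component of the leading term has modulus at least $\max(0.48,|\gamma|-1.44)$. The second has modulus at most $0.4$.

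For small $\epsilon$, and for all $T$, the first component of $\nabla\Lambda^T$ is therefore nonzero on the box and dominates the second. A trajectory that starts within $0.1$ of $(0,y_0)$ then reaches $|x_1|=0.2$. So no invariant set lies within Hausdorff distance $0.1$ of $\cM_0$.

\end{document}
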